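# A short proof of the Boden–Karimi theorem on unoriented algebraic concordance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Karimi showed that mock Seifert matrices define a surjection from the virtual knot concordance group onto a group containing $\mathbb Z^\infty\oplus(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$. We give a short proof. One mod 2 homology group of a slice disc complement vanishes. This fact both produces a 3-manifold bounded by the disc and the spanning surface, and shows that the classes dying in that 3-manifold form a metabolizer. The proof needs no obstruction theory, no realization theorem for matrices and no structure theory of Witt groups.

## 1. The theorem and what is new

### Definitions

We work smoothly. Throughout, $\Sigma$ is a closed connected oriented surface, $I=[0,1]$, and $\pi$ is projection along $I$.

For disjoint 1-cycles $J,b$ in $\Sigma\times I$, let $\operatorname{lk}(J,b)$ be the signed number of crossings of $J$ over $b$. Equivalently, it is the intersection number of $b$ with any 2-chain bounding $J$ modulo $\Sigma\times0$.

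A *spanning surface* of a knot $K\subset\Sigma\times I$ is a compact connected surface $F$, possibly nonorientable, with $\partial F=K$. For a 1-cycle $a$ on $F$, let $\tau a$ be the sum of its push-offs in both normal directions. The Gordon–Litherland form [GL, BK2] on $H_1(F)$ and the Euler number are
$$\mathcal L_F(a,b)=\operatorname{lk}(\tau a,b),\qquad e(F)=-\operatorname{lk}(K',K),$$
where $K'$ is $K$ pushed into $F$. A matrix of $\mathcal L_F$ is a *mock Seifert matrix*. It is *admissible* if $e(F)=0$.

A bilinear form, not necessarily symmetric, is *metabolic* if it vanishes on a rational subspace of half the dimension, called a *metabolizer*. Such a subspace meets the integer lattice in a direct summand, so the definition over $\mathbb Z$ is equivalent. Forms $A,B$ are *concordant* if $A\oplus-B$ is metabolic. The group $m\mathcal G^{\mathbb Z}$ consists of the concordance classes of admissible matrices under block sum.

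A *long knot* is an oriented knot $K\subset\Sigma\times I$ with a basepoint $q\in\Sigma$, near which $K$ is a single horizontal arc. A spanning surface is *preferred* if it misses $x\times I$, where $x$ is a marked point just to the right of $q$. Reversing the orientations of both $K$ and $\Sigma$ gives $-K$. We call $K$ *slice* if it bounds a properly embedded disc in $W\times I$ for some compact connected oriented 3-manifold $W$ with $\partial W=\Sigma$.

About the concordance group $v\mathcal C$ of long virtual knots we use only its standard description:

* Its elements are represented by Gauss diagrams on a line. Each Gauss diagram comes from a long knot whose projection cuts its surface into discs [KK].
* The product is concatenation $\#$, and $-K$ is inverse to $K$ (Turaev and Chrisman; see [BN, §3.2]).
* $[K]$ is trivial if and only if $K$ is slice ([CKS, Lemma 12], [BN, §2.2 and Lemma 3.3]). In particular, sliceness depends only on the Gauss diagram.

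A chord of a Gauss diagram is *odd* if an odd number of chord ends lie between its two ends. Manturov's parity projection $\Pi$ deletes the odd chords [M]. Repeating it until none remain gives $\Pi^\infty$.

> **Theorem** (Boden–Karimi [BK2]).
>
> **(a)** There is a surjective homomorphism $\lambda\colon v\mathcal C\to m\mathcal G^{\mathbb Z}$ such that $\lambda[K]=[\mathcal L_F]$ whenever $F$ is a preferred spanning surface of $K$ with $e(F)=0$, and $\lambda[K]=\lambda[\Pi^\infty K]$ for every $K$.
>
> **(b)** The group $m\mathcal G^{\mathbb Z}$ contains $\mathbb Z^\infty\oplus(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$.

### Previous proofs

The main difficulty is the following statement.

> **Proposition.** If $K$ is slice and $F$ is a spanning surface with $e(F)=0$, then $\mathcal L_F$ is metabolic.

The only earlier proof of the Theorem that I know is that of [BK2], which takes the Proposition from the proof of [BK1, Theorem 3.2]. There a 3-manifold $V$ bounded by $F$ and a slice disc is constructed by obstruction theory for sections of a nonorientable circle bundle, together with Gysin and Mayer–Vietoris sequences. A separate lemma asserts that half of $H_1(F)$ dies rationally in $V$. The proof in [BK2] also uses a realization theorem, a classification of admissible matrices, concordance invariance of $\Pi$ from [BCG], and Witt group computations involving finite fields.

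For classical knots, Livingston [Li] recently gave another proof of the Proposition. It uses the $G$-signature theorem and $\Omega_4^{SO}\cong\mathbb Z$ to reduce to an orientable spanning surface. In $\Sigma\times I$ such a surface need not exist.

### What is new

The Theorem is not new, and neither is Levine's plan [Le1] of taking $P=\ker(H_1(F)\to H_1(V))$ as the metabolizer. The simplifications are these.

1. The single equation $H_2(W\times I-D,\,W\times0;\mathbb F_2)=0$, for a slice disc $D$, does both jobs in the Proposition. It gives $V$ as the zero set of a section of a line bundle. It also makes the double push-off injective on $H_1(V;\mathbb Q)$, and then Alexander duality says that $P$ is its own annihilator.
2. Surjectivity of $\lambda$ needs only an isotopy, and all examples in (b) are punctured tori. The realization and classification of matrices are not needed.
3. All the torsion comes from one family of matrices, handled by sums of two and four squares.

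The proof also avoids two steps of the earlier argument that need repair (§6).

The remaining ingredients are known, and their short proofs are included. Lemma 1 is in [BK2], and Lemma 2 is Levine's [Le1]. Lemma 3 is Turaev's covering argument [T, §2.1]. Lifting a slice disc to an infinite cover appears in [BN]. The passage from $\mathbb F_2$ to $\mathbb Q$ is familiar from branched covers of slice discs [CG]. The copy of $\mathbb Z^\infty$ is the one in [BK2], and algebraic order four for twist knots goes back to [Le2].

## 2. Two preliminary lemmas

**Lemma 1.** *The form $\mathcal L_F$ is nonsingular over $\mathbb Q$, and $e(F)$ is even.*

*Proof.* Modulo 2, $\tau a$ bounds the strip of normal segments over $a$, which meets $b$ in $a\cap b$. So $\mathcal L_F$ reduces to the mod 2 intersection form of $F$. That form is nonsingular because $\partial F$ is connected. Also $K'$ bounds a subsurface of $F$ missing $K$, so $\operatorname{lk}(K',K)$ is even. ∎

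**Lemma 2.** *If $A,N$ are nonsingular rational forms, and $N$ and $A\oplus N$ are metabolic, then $A$ is metabolic.*

*Proof.* Let $L\subset N$ and $S\subset A\oplus N$ be metabolizers, of dimensions $k$ and $n+k$, and put $r=\dim(S\cap L)$. The form $N$ pairs $L$ perfectly with $N/L$, and $S\cap L$ annihilates the image of $S\to N/L$. That image therefore has dimension at most $k-r$. So the kernel $S\cap(A\oplus L)$ has dimension at least $n+r$. Its projection to $A$ has dimension at least $n$, and $A$ vanishes on it. ∎

Since $B\oplus-B$ is always metabolic, Lemma 2 makes concordance transitive. Thus the concordance classes of all nonsingular rational forms make up an abelian group, which contains $m\mathcal G^{\mathbb Z}$. We compute in this group.

## 3. Proof of the Proposition

Let $D\subset W\times I$ be a slice disc. Let $u\colon H_1(W)\to\mathbb F_2$ be the intersection number with $\pi(D)$. On loops in $\Sigma$ it is the intersection number with $\pi(K)$, which vanishes because $K$ bounds $F$.

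**Step 1. We may assume $u=0$.**

Pass to the cover of $W$ corresponding to the image of $\pi_1(\Sigma)$. The surface $\Sigma$ lifts to a boundary component, and $D$ lifts to a disc bounded by the copy of $K$ over that component. Every loop in the cover is homotopic into $\Sigma$, so now $u=0$.

To restore compactness, keep only a compact connected submanifold neighbourhood of $\Sigma\cup\pi(D)$, and fill its other boundary components with handlebodies. Loops can be pushed off the handlebodies, so $u$ is still zero.

**Step 2. Alexander duality.**

Put $M=W\times I$, $T=W\times0$ and $Y=\Sigma\times I$. Let $Z\subset M$ be a compact submanifold meeting $\partial M$ transversally in $Z_0\subset\operatorname{int}Y$. We allow $Z$ to have further boundary inside $M$. Since $H_*(M,T)=0=H_*(Y,\Sigma\times0)$, there are isomorphisms
$$H_k(M-Z,T)\cong H_{k+1}(M,M-Z)\cong H^{3-k}(Z,Z_0),$$
$$H_1(Y-Z_0,\Sigma\times0)\cong H_2(Y,Y-Z_0)\cong H^1(Z_0).$$
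The second line sends $J$ to $\operatorname{lk}(J,\cdot)$. For $k=1$, the inclusion of $Y$ in $M$ corresponds, up to sign, to the coboundary $H^1(Z_0)\to H^2(Z,Z_0)$. (This is Poincaré–Lefschetz duality for a regular neighbourhood of $Z$; see [H, Theorem 3.43] and its proof.)

Over $\mathbb Q$, the kernel of that coboundary consists of the functionals on $H_1(Z_0)$ that extend to $H_1(Z)$. So for a 1-cycle $J$ in $Y-Z_0$, with rational coefficients,
$$J=0\text{ in }H_1(M-Z,T)\iff \operatorname{lk}(J,\cdot)\text{ vanishes on }\ker\big(H_1(Z_0)\to H_1(Z)\big).\tag{1}$$
Taking $Z=D$ and $k=2$ gives
$$H_2(M-D,T;\mathbb F_2)\cong H^1(D,K;\mathbb F_2)=0.\tag{2}$$

**Step 3. There is a compact 3-manifold $V\subset M$ with $\partial V=F\cup D$, meeting $\partial M$ transversally in $F$.**

Let $D\times B^2$ be a tubular neighbourhood of $D$, where $B^2\subset\mathbb C$ is the unit disc. Let $X$ be the closure of its complement. The longitude $K\times1$ bounds in $M-D$, so by (1) it has linking number zero with $K$. Since $e(F)=0$, we may therefore isotope $F$ to meet $K\times B^2$ in the radial annulus $K\times[0,1]$. Then
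$$E=(F\cap X)\cup(D\times1)$$
is a closed surface in $\partial X$.

We claim that $[E]=0$ in $H_2(X)$, with $\mathbb F_2$ coefficients. By (2), $[E]$ comes from $T$, so it suffices to show that $\pi_*[E]=0$ in $H_2(W)$. The map $H_2(W)\to H_2(W,\Sigma)$ is injective, because $\Sigma$ is connected and bounds $W$. It sends $\pi_*[E]$ to $\pi_*[D]$, which is dual to $u=0$. This proves the claim.

The surface $E$ is the transverse zero set of a section of a real line bundle on $\partial X$, whose class $w_1$ is dual to $E$. By the claim, $w_1$ extends over $X$, and hence so does the bundle. Extend the section generically. Its zero set, together with $D\times[0,1]$, is the required $V$.

**Step 4. The double push-off $\tau\colon H_1(V;\mathbb Q)\to H_1(M-V,T;\mathbb Q)$ is injective.**

Let $\mathcal E$ be the local system on $M-D$ that is the constant system $\mathbb Z$ off $V$ and changes sign across $V$. Consider the exact sequence
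$$H_2(M-D,T;\mathcal E)\longrightarrow H_2(M-D,M-V;\mathcal E)\xrightarrow{\ \partial\ }H_1(M-V,T;\mathbb Z).$$

Along $V-D$, the system $\mathcal E$ is the orientation system of the normal line bundle. So the Thom isomorphism identifies the middle group with $H_1(V-D;\mathbb Z)=H_1(V;\mathbb Z)$. A loop corresponds to the strip of normal segments over it. The two ends of a segment have opposite orientations and opposite coefficients, so they contribute with the same sign. Thus $\partial=\pm\tau$.

The first group is finitely generated. Since $\mathcal E/2\mathcal E$ is the constant system $\mathbb F_2$, the reduction of this group modulo 2 embeds in the group (2), which is zero. So the first group is finite, and $\tau$ is rationally injective.

**Step 5. Conclusion.**

Use rational coefficients and put $P=\ker(H_1(F)\to H_1(V))$. For $a\in H_1(F)$, Step 4 and then (1) with $Z=V$ give
$$a\in P\iff \tau a=0\text{ in }H_1(M-V,T)\iff \mathcal L_F(a,P)=0.$$
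So $P$ is its own left annihilator. Since $\mathcal L_F$ is nonsingular, $P$ has half the dimension of $H_1(F)$ and is a metabolizer. ∎

## 4. Proof of part (a)

For a crossing $c$ of a long knot $K$, let $\gamma_c$ be the loop in $\pi(K)$ between the two passages through $c$. A parallel copy of $\gamma_c$ crosses $\pi(K)$ once at each intermediate passage, and an even number of times near $c$. So $c$ is odd exactly when $\gamma_c\cdot\pi(K)$ is odd. In particular, a knot with a spanning surface has no odd crossings.

**Lemma 3.** *If $K$ is slice, then so is $\Pi K$.*

*Proof.* Let $D\subset W\times I$ be a slice disc. Take the double cover of $W$ defined by the mod 2 intersection number with $\pi(D)$, and lift $D$. The lifted knot lies over one boundary component. Discard any other component of the cover, and fill any other boundary component with a handlebody. This shows that the lifted knot is slice.

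A crossing $c$ survives in the lifted knot exactly when $\gamma_c$ lifts to a loop, that is, when $c$ is even. So the lifted knot has Gauss diagram $\Pi K$. ∎

Call a spanning surface *standard* if it meets $q\times I$ in just one point, near which it is a horizontal half-disc to the left of $K$. Standard surfaces are preferred.

Forming the connected sum at the basepoints glues standard surfaces $F,F'$ to a standard surface $F\natural F'$ of the concatenated knot. Its form is $\mathcal L_F\oplus\mathcal L_{F'}$, and Euler numbers add. Reversing $\Sigma$ and $K$ turns $F$ into a standard surface $-F$ of $-K$. This negates every crossing sign, and hence negates the form and the Euler number.

**Definition of $\lambda$.** Given a Gauss diagram $G$, realize $\Pi^\infty G$ by a long knot $K$ whose projection cuts $\Sigma$ into discs. The loops $\gamma_c$ and $\pi(K)$ generate $H_1(\Sigma;\mathbb F_2)$, and all have even intersection with $\pi(K)$. So $\pi(K)$ is null-homologous modulo 2, and the regions have a checkerboard colouring. The checkerboard surface to the left of $q$ is standard. Its Euler number is even, and adding a small half-twisted band changes it by $\pm2$, with either sign available.

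Thus some long knot with Gauss diagram $\Pi^\infty G$ has a standard surface $F$ with $e(F)=0$. Choose any such knot and surface, and set $\lambda(G)=[\mathcal L_F]$.

**$\lambda$ is a well-defined homomorphism.** Let $G,G'$ be concordant, possibly equal, with chosen surfaces $F,F'$. Then $G\#-G'$ is slice. By Lemma 3, so is
$$\Pi^\infty(G\#-G')=\Pi^\infty G\ \#\ {-\Pi^\infty G'}.$$
This is the Gauss diagram of the boundary of $F\natural-F'$. By the Proposition, $\mathcal L_F\oplus-\mathcal L_{F'}$ is metabolic. So $\lambda$ is well defined on $v\mathcal C$. It is additive because forms add under $\natural$, and $\lambda(G)=\lambda(\Pi^\infty G)$ by construction.

**$\lambda$ is onto.** An admissible matrix comes from some $F$ with $e(F)=0$. Isotope $F$ to a thin neighbourhood of a spine in general position, horizontal near some point of the spine that is not a crossing. Put the basepoint on $\partial F$ near that point, and orient $\partial F$ so that $F$ is on its left there. Then $F$ is standard and $\partial F$ has no odd crossings, so $\lambda[\partial F]=[\mathcal L_F]$.

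**Every preferred surface with $e(F)=0$ computes $\lambda$.** First, adding a tube to $F$ changes neither $e(F)$ nor $[\mathcal L_F]$. Indeed, let $F'$ be the new surface and let $n=b_1(F)$, so that $b_1(F')=n+2$. The form $\mathcal L_F\oplus-\mathcal L_{F'}$ vanishes on the image of $H_1(F\cap F')$ in $H_1(F)\oplus H_1(F')$. This image projects onto $H_1(F)$ and contains $(0,m)$, where $m\neq0$ is the meridian of the tube. So it has rank at least $n+1$.

Now let $F$ be preferred, and let $\rho$ be the horizontal segment from the basepoint to $x\times I$. Rotate $F$ about $K$ near the basepoint so that it leaves $K$ horizontally to the left. We may assume that $F$ crosses the interior of $\rho$ transversally an even number of times, since one more full turn changes the parity. Remove these intersections in consecutive pairs by tubing along $\rho$. Then push a finger of $F$ along $\rho$, carrying the basepoint to $x$. The resulting surface is standard, and the Gauss diagram is unchanged. Hence $[\mathcal L_F]=\lambda[K]$. ∎

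## 5. Proof of part (b)

Take a neighbourhood in a torus of a meridian and a longitude. Its form is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if the torus is a level surface of $T^2\times I$. It is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if the torus is unknotted in a ball. A full twist in a band changes the corresponding diagonal entry by $\pm2$. These surfaces are orientable, so $e=0$. Hence the matrices
$$A_k=\begin{pmatrix}2k&1\\-1&2k\end{pmatrix},\qquad B_p=\begin{pmatrix}2&1\\1&(1-3p)/2\end{pmatrix}$$
are admissible for every $k\ge1$ and each of the infinitely many primes $p\equiv3\pmod4$.

**A copy of $\mathbb Z^\infty$.** Suppose $\sum_{k=1}^m n_k[A_k]=0$, and let $A$ be the corresponding metabolic block sum. The Hermitian form
$$(A+A^{\mathsf T})+i(2m-1)(A-A^{\mathsf T})$$
vanishes on the complexified metabolizer. The block coming from $A_k$ has eigenvalues $4k\pm(4m-2)$. These have opposite signs for $k<m$, and both are positive for $k=m$. So the form is nonsingular of signature $2n_m$, which forces $n_m=0$. Thus the classes $[A_k]$ are independent.

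**A copy of $(\mathbb Z/4)^\infty$.** Put $y_p=[B_p]$. Completing the square shows that $B_p$ is congruent over $\mathbb Q$ to the diagonal form $\langle2,-6p\rangle$.

So $4y_p$ is represented by $2|v|^2-6p|w|^2$ on pairs of rational quaternions. By Lagrange's four-square theorem there is an integral quaternion $g$ with $|g|^2=3p$. The subspace $v=gw$ is a metabolizer, so $4y_p=0$.

For $p\ne p'$, the class $2y_p-2y_{p'}$ is represented by $\langle6p',6p',-6p,-6p\rangle$. A nonzero isotropic vector would give integers with
$$p'(a^2+b^2)=p(c^2+d^2)\neq0.$$
A prime $p\equiv3\pmod 4$ divides a nonzero sum of two squares to an even power. So the exponent of $p$ is even on the left and odd on the right, which is impossible.

The elements $2y_p$ are therefore distinct. They lie in the $\mathbb F_2$-vector space of elements killed by 2, so some infinite subset of them is linearly independent. The corresponding $y_p$ form a basis of a copy of $(\mathbb Z/4)^\infty$. Indeed, doubling a relation $\sum n_py_p=0$ shows that each $n_p$ is even, and then independence shows that each $n_p/2$ is even.

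Finally, $(\mathbb Z/4)^\infty$ contains $(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$. Being torsion, it meets $\mathbb Z^\infty$ trivially. ∎

## 6. Remarks

**Why Step 4 is needed.** In the arXiv version of [BK1], Lemma 3.1 deduces that half of the rational homology dies in $V$ from the corresponding fact modulo 2. This inference fails for general nonorientable 3-manifolds. If $V$ is the product of a Möbius band and a circle, then $H_1(\partial V;\mathbb Q)\to H_1(V;\mathbb Q)$ is injective. Step 4 uses the position of $V$ in the disc complement, and it treats orientable and nonorientable $V$ alike.

**Why the torsion examples differ.** The examples in [BK2, §5.6] are the matrices $\operatorname{Diag}(-p,p')$ for distinct odd primes. These are not themselves admissible. An odd diagonal entry forces $F$ to be nonorientable, so $[K]\ne0$ in $H_1(F)$. Since $\mathcal L_F([K],[K])=-2e(F)$, admissibility would then require a nontrivial integer zero of $-px^2+p'y^2$, and there is none.

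The matrices $B_p$ are symmetrized Seifert matrices of classical twist knots. So the image of the classical algebraic concordance group in $m\mathcal G^{\mathbb Z}$ contains $(\mathbb Z/4)^\infty$, which answers a question in [BK2, §5.6].
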